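\documentclass[twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bt}{\widetilde B}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}
\title{The exact scaling frontier of interconnects for modular 3D bosonic quantum processors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic tradeoff among link count, scheduling depth, communication distance, and routing concentration in a modular bosonic processor, optimized over all interconnect graphs.
For \(N\) modules, \(N+r\) links, and at most \(p\) scheduling layers, the attainable pairs of rescaled mean distance and maximum betweenness form a convex region with \(p-2\) explicit corners.
No routing rule can leave this region.
For \(\ln^2N\le r\le N^{1-\epsilon}\), every point of its frontier is reached with shortest-path routing, by a three-dimensional layout that also meets a lower bound on cable length.
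The least possible concentration is \((1+o(1))\log_2 r/(2r)\), even when hubs of any degree are allowed, and the least mean distance is \(\log_{p-1}(N^2/r)+o(\ln r)\).
One topology reaches both optima if and only if \(p=3\).
A three-port design improves on the nearest-neighbor lattice in all four metrics while using the same order of cable.
\end{abstract}

\maketitle

\section{Introduction}
Large quantum processors are likely to be assembled from repeated modules~\cite{monroe}, and long-lived three-dimensional (3D) superconducting cavities are a natural choice of module~\cite{kim}.
Each cavity has only a few ports.
The graph that joins these ports decides how many transfers a nonlocal operation needs and how much traffic the busiest module must carry.

Zhu \emph{et al.}~\cite{zhu} recently compared nearest-neighbor, hub-based, and hybrid interconnects for such a processor.
They found that the three move the cost of scale between link count, distance, routing concentration, and scheduling depth, and concluded that topology alone selects no optimum.
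Earlier, Bapat \emph{et al.}~\cite{bapat} identified Pareto-efficient graphs among grids, hierarchies, and other families, using diameter, degree, and edge weight.
A comparison of selected families leaves open which tradeoffs are unavoidable.

Classical network theory answers parts of this question.
Chung \emph{et al.}~\cite{chung} introduced the forwarding index, the least possible maximum vertex load.
The work closest to ours is that of Giroire, P\'erennes, and Tahiri~\cite{giroire}, who minimized the load on \emph{edges}, with freely chosen routes, for a given edge count.
For degree at most three and \(N+r\) edges they obtained an index \(\sim N^2\log_2 r/(3r)\).
The order \(\ln r/r\) found below, and the idea of hanging trees on a small core, should be credited to that work.
Entropy bounds on route length appear in Refs.~\cite{ahl,avin}, and 3D layouts that are efficient up to constant or logarithmic factors in Refs.~\cite{leiserson,leighton}.
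To our knowledge, the joint optimum of distance and vertex load has not been determined.

In this work, we find that optimum, with exact leading constants, in the model and metrics of Ref.~\cite{zhu}.
We prove a family of inequalities obeyed by every interconnect and construct interconnects that meet them.
The constructions use ordinary shortest-path routing and need no auxiliary routers.
We also add total cable length as a fifth metric and show that it can be optimized at no leading-order cost in the other four.
Two of the three reference architectures turn out to lie far from the frontier.
A true tradeoff survives for four or more ports, whereas three-port modules admit a single asymptotically optimal topology.

Sections~\ref{sec:model} and~\ref{sec:metrics} fix the model and metrics.
Section~\ref{sec:laws} states the scaling laws and compares them with the known architectures.
Section~\ref{sec:case} treats an 81-module example, and Section~\ref{sec:practical} discusses practical limits.
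The appendices contain the proofs.

\section{Modular architecture}\label{sec:model}
We use the hardware model of Ref.~\cite{zhu}.
The unit is a two-mode bosonic module with \(p\ge3\) external ports, whose internal resources do not depend on processor size.
An interconnect is a finite connected simple graph
\begin{equation}
G=(V_{\rm M}\cup V_{\rm I},E),
\end{equation}
with \(N=|V_{\rm M}|\) modules and any set \(V_{\rm I}\) of auxiliary hubs or routers.

When we discuss geometry, \(N\) is a perfect cube.
A \emph{cubic layout} assigns the modules to the sites of a cubic array with unit spacing and side \(N^{1/3}\).
Auxiliary vertices may be placed anywhere.

\section{Architectural metrics}\label{sec:metrics}
The reference workload is uniform.
We draw an ordered pair of distinct modules at random and join it by a uniformly random shortest path, called the \emph{route}.

\emph{Interconnect count:} \(W=|E|\).
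Connectivity forces \(W\ge N-1\), so we write the link budget as \(W\le N+r\) and set \(\lambda=\ln r\).

\emph{Scheduling complexity:} \(C=\chi'(G)\), the edge chromatic number.
The condition \(C\le p\) implies that no vertex uses more than \(p\) ports.

\emph{Communication distance:} \(\bar\ell\), the expected length of the route.

\emph{Routing concentration:} \(\Bt\), the largest probability that a given vertex is interior to the route.
This is the normalized maximum betweenness of Ref.~\cite{zhu}.
The \emph{load} of a vertex also counts routes that start or end there, so it is at most \(\Bt+2/N\).

\emph{Cable length:} \(\Lambda\), the sum of the Euclidean lengths of all links in a cubic layout.

The scaling laws are simplest in the coordinates
\begin{equation}\label{eq:xy}
x=\frac{\bar\ell-2\log_{p-1}(N/r)}{\ln r},\qquad y=\frac{2r\Bt}{\ln r}.
\end{equation}
All limits are taken as \(N\to\infty\) with \(p\) fixed.

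\section{Scaling laws}\label{sec:laws}
\subsection{Limits on all interconnects}
A graph with \(r\) spare links consists of a skeleton with trees attached.
A route spends about \(\log_{p-1}(N/r)\) hops reaching the branching part of the skeleton, and as many leaving it.
In between it must select one of about \(r\) destination regions.
A skeleton vertex of degree \(d\) supplies \(\ln(d-1)\) of the required \(\ln r\) units of information.
It costs one hop and uses \((d-2)/2\) of the spare links.
This accounting suggests the points
\begin{equation}
P_d=\left(\frac1{\ln(d-1)},\ \frac{d-2}{\ln(d-1)}\right),\qquad 3\le d\le p.
\end{equation}
Let \(\mathcal R_p\) be the set of points lying on, above, or to the right of the broken line \(P_3P_4\cdots P_p\).
It is the intersection of the half-planes \(a_dx+b_dy\ge1\), \(2\le d\le p\), where
\begin{equation}
b_d=\ln\frac d{d-1},\qquad a_d=\ln(d-1)-(d-2)b_d
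\end{equation}
for \(d<p\), and \((a_p,b_p)=(\ln(p-1),0)\).

\textbf{Theorem 1.}
\emph{Let \(\ln^2N\le r\le pN\). Every interconnect with \(W\le N+r\) and \(C\le p\) satisfies}
\begin{equation}\label{eq:lower}
a_dx+b_dy\ge1-O\!\left(\frac{\ln\lambda}{\lambda}\right),\qquad 2\le d\le p.
\end{equation}
\emph{The case \(d=2\), which reads \(y\ge1/\ln2-o(1)\), requires no restriction on \(C\) or on degrees. Every cubic layout satisfies}
\begin{equation}\label{eq:cablelower}
\Lambda\ge\max\left\{(c_3-o(1))\frac{N^{1/3}}{\Bt},\ \frac N2\right\},
\end{equation}
\emph{where \(c_3=0.6617\ldots\) is the mean distance between two points of the unit cube~\cite{robbins}. These bounds remain true if routes are drawn from any other distribution on simple paths.}

The proof is in Appendix~\ref{app:lower}.

\subsection{Matching architectures}
\textbf{Theorem 2.}
\emph{Fix \(\epsilon>0\) and a point \((x_*,y_*)\) on the broken line \(P_3\cdots P_p\). For \(\ln^2N\le r\le N^{1-\epsilon}\) there are interconnects without auxiliary vertices such that}
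\begin{equation}\label{eq:upper}
W\le N+r,\quad C\le p,\quad (x,y)\to(x_*,y_*).
\end{equation}
\emph{They have cubic layouts with}
\begin{equation}\label{eq:cableupper}
\Lambda\le(c_3+o(1))\frac{N^{1/3}}{\Bt}+O(N).
\end{equation}
\emph{For a corner \((x_*,y_*)=P_d\), Eq.~\eqref{eq:upper} is attainable throughout \(\ln^2N\le r\le(d-2)N/2\).}

Thus \(\mathcal R_p\) is exactly the attainable region for \(\ln^2N\le r\le N^{1-\epsilon}\).
The cable length is optimal to leading order when \(r\gg N^{2/3}\ln N\), and within a constant factor otherwise.

The main difficulty is that shortest paths cannot be steered.
The core must reserve some ports for the attached trees, which destroys its symmetry, yet every core vertex must receive almost the same load.
Appendix~\ref{app:lifts} proves that random coverings of a suitable fixed graph have this property.
To reach points between two corners, Appendix~\ref{app:upper} places cores of different degrees in series, so that each resolves part of the destination address.
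Two further stages resolve the spatial part of the address.
Almost all of the physical distance is then covered by one straight, fully loaded link.

\subsection{Asymptotic comparison and design regimes}
The two theorems give the separate optima at budget \(N+r\):
\begin{align}
\Bt_{\min}&=(1+o(1))\frac{\log_2r}{2r},\label{eq:Bmin}\\
\bar\ell_{\min}&=\log_{p-1}\frac{N^2}{r}+o(\ln r).\label{eq:lmin}
\end{align}
Equation~\eqref{eq:Bmin} holds for \(\ln^2N\le r\le N/2\), with or without a degree limit.
Equation~\eqref{eq:lmin} holds for \(C\le p\) and \(\ln^2N\le r\le(p-2)N/2\), that is, up to the use of every port.

For \(p=3\), the region has a single corner.
One topology then minimizes distance and concentration together, at every budget from \(r=\ln^2N\) to full port usage.
For \(p\ge4\) this is impossible.
An interconnect that reaches Eq.~\eqref{eq:lmin} exceeds Eq.~\eqref{eq:Bmin} by a factor of at least
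\begin{equation}
\frac{p-2}{\log_2(p-1)}-o(1),
\end{equation}
which is about \(1.26\) for four ports and \(1.72\) for six.
At a fixed link budget, extra ports can shorten routes but cannot lower the optimal concentration.

\begin{table*}[t]
\caption{Leading-order metrics. The first three rows are from Ref.~\cite{zhu}. The others follow from Theorem~2 and are optimal in the sense of Theorem~1. The designs with \(r=N^{2/3}\ln N\) have cubic layouts with \(\Lambda=O(N)\).}\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Architecture & \(W\) & \(C\) & \(\bar\ell\) & \(\Bt\)\\
\hline
Nearest-neighbor lattice & \(2N\) & 4 & \(\frac23\sqrt N\) & \(\frac32N^{-1/2}\)\\
Hub & \(N\) & \(N\) & 2 & 1\\
Balanced hybrid & \(N\) & \(\sqrt N\) & \(\frac12\sqrt N\) & 1\\
\hline
\(p=3\), corner \(P_3\), \(r=N^{2/3}\ln N\) & \(N\) & 3 & \(\frac43\log_2N\) & \(N^{-2/3}/(3\ln2)\)\\
\(p=4\), corner \(P_4\), \(r=N^{2/3}\ln N\) & \(N\) & 4 & \(\frac43\log_3N\) & \(2N^{-2/3}/(3\ln3)\)\\
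\(p=3\), corner \(P_3\), \(r=N/2\) & \(\frac32N\) & 3 & \(\log_2N\) & \(N^{-1}\log_2N\)
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab:compare} compares the frontier with the reference architectures.
The three-port design with \(r=N^{2/3}\ln N\) improves on the square lattice in all four graph metrics, and its cable length is of the same order.
It improves on the hybrid in three metrics at the same leading link count.
It also improves in all four on a cubic nearest-neighbor lattice, for which \(W\sim3N\), \(C=6\), \(\bar\ell\sim N^{1/3}\), and \(\Bt\ge(\bar\ell-1)/N\).
The hub keeps its constant distance, at the price \(C=N\) and \(\Bt=1\).

\section{Case study: an 81-module processor}\label{sec:case}
The theorems are asymptotic, but the pattern of a balanced core with attached trees already helps at small size.
Label 27 core modules by the integers modulo 27, link \(i\) to \(i\pm1\) and \(i\pm6\), and attach two further modules to each.
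Table~\ref{tab:small} compares this processor with the hierarchical design of Ref.~\cite{zhu}, using the counts in Appendix~\ref{app:small}.
Every metric listed improves, and the concentration falls by more than a factor of four.
We make no claim that this small example is optimal.

\begin{table}[h]
\caption{Two interconnects for \(N=81\) modules.}\label{tab:small}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Architecture & \(W\) & \(C\) & \(\bar\ell\) & \(\ell^{\max}\) & \(\Bt\)\\
\hline
Hierarchical tiles~\cite{zhu} & 120 & 8 & 4.40 & 8 & 0.448\\
Core with leaves & 108 & 6 & 3.73 & 6 & 0.101
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Design tradeoffs and practical constraints}\label{sec:practical}
\emph{Loss.}
If every link has transmission \(\eta_0\), the mean path loss is at most \((1-\eta_0)\bar\ell\).
On the frontier, it is therefore enough for the loss per hop to fall as \(1/\ln N\).
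The square lattice and the balanced hybrid require \(N^{-1/2}\).
Length-dependent attenuation must be budgeted separately.

\emph{Crowding.}
Our layouts contain links of length \(\Theta(N^{1/3})\), and \(\Lambda\) ignores cable thickness.
Long links cannot be avoided, since \(\bar\ell=O(\ln N)\) forces some link to have length \(\Omega(N^{1/3}/\ln N)\).

\emph{Robustness.}
A failed tree link disconnects the modules below it.
Each tree holds only an \(r^{-1+o(1)}\) fraction of the processor.

\emph{Finite size.}
The cores are obtained by a probabilistic argument, and the error terms in Theorem~2 decay slowly.
The theorem fixes the limit against which a design should be judged, and it does not supply the best design at a given small \(N\).

\section{Conclusion and outlook}
We have determined the joint asymptotic optimum of link count, scheduling depth, distance, routing concentration, and cable length for bounded-port modular processors under uniform traffic.
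The frontier is a single point for three ports and a broken line with \(p-2\) corners in general.

For budgets \(r=N^{1-o(1)}\), we have proved the lower bounds and the attainability of the stated corners, but not the segments between them or the matching cable length.
These cases remain open, as does the frontier for workloads with spatial locality.

\appendix

\section{Lower bounds}\label{app:lower}
Set \(\kappa=r/\lambda\) and \(n_0=N/\kappa\).
For large \(N\) we have \(\kappa\ge\ln N\) and \(n_0\ge1\).
Routes may be arbitrary random simple paths.
By concavity of the logarithm, each pair \((a,b)=(a_d,b_d)\) is nonnegative and satisfies
\begin{equation}\label{eq:chord}
\ln(k-1)\le a+b(k-2)
\end{equation}
for all integers \(2\le k\le p\).
For \((a_2,b_2)=(0,\ln2)\), this holds for all integers \(k\ge2\).

\subsection{Skeleton}
Root a spanning tree of \(G\).
Repeatedly mark a lowest vertex whose remaining subtree holds more than \(n_0\) modules, and remove that subtree.
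This marks at least one and at most \(\kappa\) vertices.
Deleting the marked vertices splits the spanning tree into components with at most \(n_0\) modules each.

Obtain the skeleton \(K\) from \(G\) by repeatedly deleting unmarked vertices of degree one.
Then \(G\) is \(K\) with trees attached, and each vertex has an \emph{anchor}, its nearest vertex in \(K\).
Put \(k(z)=\max\{\deg_Kz,2\}\).
We have \(|E(K)|-|V(K)|\le r\), and only marked vertices have \(\deg_Kz<2\).
Hence
\begin{equation}\label{eq:budget}
\sum_{z\in K}[k(z)-2]\le2r+2\kappa.
\end{equation}

Let \(S\subseteq V(K)\) consist of the marked vertices, the vertices with \(k(z)\ge3\), and the ends of the at most \(r+1\) edges outside the spanning tree.
Then \(|S|=O(r)\), and each component of \(G-S\) holds at most \(n_0\) modules.
Let \(\omega\) be the largest number of modules anchored at one vertex of \(S\).
If \(C\le p\), then \(\omega\le pn_0+1\).

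\subsection{Counting destinations}
Let \(\Gamma\) be the part of a route that lies in \(K\), and let \(\nu\) be the number of its vertices in \(S\).
Define
\begin{equation}
w(\Gamma)=\prod_{z\in\Gamma}\frac1{k(z)-1}.
\end{equation}
Fix a source \(u\) and one route to each destination \(v\).
We claim that, for each \(j\ge0\),
\begin{equation}\label{eq:kraft}
\sum_{v:\ \nu_v=j}w(\Gamma_v)\le2(n_0+\omega).
\end{equation}
For \(j=0\), all these destinations lie in the component of \(G-S\) containing \(u\), and the claim follows.

For \(j\ge1\), run a uniform nonbacktracking random walk on \(K\) from the anchor of \(u\), stopping if it cannot continue.
Since \(k\le2(k-1)\), it begins with \(\Gamma_v\) with probability at least \(w(\Gamma_v)/2\).
When it does, \(v\) is anchored on the stretch of the walk from its \(j\)th visit to \(S\) until just before the next visit.
This stretch consists of one vertex of \(S\) followed by vertices in a single component of \(G-S\).
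It anchors at most \(\omega+n_0\) modules.
Taking expectations proves Eq.~\eqref{eq:kraft}.

Divide Eq.~\eqref{eq:kraft} by \((j+1)^2\), sum over \(j\), and average over sources and routes.
If \(\omega=O(n_0)\), we get \(\E[w(\Gamma)/(\nu+1)^2]=O(1/\kappa)\).
Jensen's inequality then gives
\begin{equation}\label{eq:entropy}
\E\sum_{z\in\Gamma}\ln[k(z)-1]+2\ln(1+\E\nu)\ge\ln\kappa-O(1).
\end{equation}

\subsection{Distance and concentration}
Let \(h=\log_{p-1}(N/r)\).
At most \(3|S|(p-1)^j\) vertices lie within distance \(j\) of \(S\).
A uniform module \(u\) therefore has \(\Pr[d(u,S)\le h-t]=O((p-1)^{-t})\), so \(\E\min\{d(u,S),h\}\ge h-O(1)\).
A route from \(u\) to \(v\) that meets \(S\) has length at least \(d(u,S)+d(v,S)+\nu-1\).
The route misses \(S\) with probability \(O(1/\kappa)\), and \(h=O(\kappa)\).
Thus \(\bar\ell\ge2h+\E\nu-O(1)\), which is
\begin{equation}\label{eq:nu}
\E\nu\le\lambda x+O(1).
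\end{equation}

Every load is at most \(\Bt+2/N\).
This gives \(\E\nu=O(\lambda y+1)\) and, by Eq.~\eqref{eq:budget},
\begin{equation}\label{eq:deg}
\E\sum_{z\in\Gamma}[k(z)-2]\le(1+1/\lambda)[\lambda y+O(1)].
\end{equation}
If \(\E\nu>\lambda^2\), both \(x\) and \(y\) are \(\Omega(\lambda)\), and Eq.~\eqref{eq:lower} is immediate.
Otherwise the second term in Eq.~\eqref{eq:entropy} is \(O(\ln\lambda)\).
Vertices outside \(S\) contribute nothing to the first term.
Applying Eq.~\eqref{eq:chord} to those in \(S\), and then Eqs.~\eqref{eq:nu} and~\eqref{eq:deg}, yields
\begin{equation}
ax+(1+1/\lambda)by\ge1-O(\ln\lambda/\lambda).
\end{equation}
Since \(x\ge-O(1/\lambda)\), Eq.~\eqref{eq:lower} follows.

\subsection{Unrestricted degrees and cable length}
For \((a,b)=(0,\ln2)\), the degree limit is needed only to bound \(\omega\).
We may assume \(y\le2\), so that \(\Bt\le1/\kappa\) and \(\E\nu=O(\lambda)\).
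Suppose \(z\in S\) anchors \(\omega\) modules.
Each of them, other than \(z\) itself, sends its routes through \(z\) to at least \(N-n_0-1\) destinations.
Hence \((\omega-1)(N-n_0-1)\le\Bt N(N-1)\), which gives \(\omega\le2n_0+1\).
Equations~\eqref{eq:entropy} and~\eqref{eq:deg} now prove the case \(d=2\) for arbitrary degrees.

Finally, the mean physical length of a route is at least \((c_3-o(1))N^{1/3}\).
Each link is used with probability at most \(\Bt+2/N\), so this mean is at most \((\Bt+2/N)\Lambda\).
The case \(d=2\) shows that \(N\Bt\to\infty\).
Also, the network must leave each of the \(N\) disjoint balls of radius \(1/2\) around the modules.
This proves Eq.~\eqref{eq:cablelower} and Theorem~1.

\section{Shortest-path load in random lifts}\label{app:lifts}
Let \(X\) be a connected simple graph of minimum degree at least two.
Its nonbacktracking matrix \(Q\) is indexed by directed edges.
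We set \(Q_{ef}=1\) if \(f\) starts where \(e\) ends and \(f\) is not the reverse \(\bar e\), and \(Q_{ef}=0\) otherwise.
Assume that \(Q\) is primitive, with Perron eigenvalue \(\mu>1\) and positive right eigenvector \(\phi\).
The left eigenvector is \(e\mapsto\phi(\bar e)\).
With the normalization \(\sum_e\phi(e)\phi(\bar e)=1\),
\begin{equation}\label{eq:perron}
(Q^j)_{ef}=(1+o(1))\mu^j\phi(e)\phi(\bar f)\qquad(j\to\infty).
\end{equation}
For vertices \(o,w\) of \(X\), define
\begin{equation}
\Phi(o)=\sum_{e\text{ leaving }o}\phi(e),\qquad
\pi(w)=\sum_{e\text{ entering }w}\phi(e)\phi(\bar e).
\end{equation}
A random \(n\)-lift \(H\) of \(X\) replaces each vertex by a fiber of \(n\) vertices, and each edge by an independent uniform perfect matching between fibers~\cite{amit}.
Put \(L=\log_\mu n\).

\textbf{Lemma 1.}
\emph{Fix \(\eta>0\). With probability tending to one, \(H\) has diameter at most \((1+\eta)L\) and the following holds for all \(o,o',w\in V(X)\) and every vertex \(v\) over \(w\). A uniformly random shortest path between independent uniform vertices over \(o\) and \(o'\) contains \(v\) with probability at most \((1+\eta)\pi(w)L/n\).}

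For random regular graphs, Tucci~\cite{tucci} proved the load bound \(O(\ln^3n/n)\).
We need the exact constant, and we need irregular base graphs.
The growth and diameter estimates below follow the method of Bollob\'as and Fernandez de la Vega~\cite{bollobas}.
It suffices to take \(\eta<1/10\) and prove the load bound with a factor \(1+O(\eta)\).
Write \(D=(1+\eta)L\).

\subsection{Growth and diameter}
The \emph{type} of a half-edge of \(H\) is the directed edge of \(X\) below it.
Explore \(H\) from a vertex \(s\) over \(o\).
In round \(j\), reveal one at a time the partners of all unmatched half-edges at distance \(j-1\).
A \emph{collision} occurs when the partner belongs to a vertex already found.
Let \(Z_j\) count the collisions in round \(j\).
After \(R\) rounds, with \(L/5\le R\le3L/4\), call the unmatched half-edges at distance \(R\) \emph{open}.
Let \(n_f\) be the number of open half-edges of type \(f\).

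Nonbacktracking walks of \(R+1\) steps from \(s\) that avoid all collision edges end in distinct open half-edges.
A collision edge from round \(j\) is the first collision edge of \(O(\mu^{R-j})\) such walks.
By Eq.~\eqref{eq:perron},
\begin{equation}\label{eq:growth}
\frac{n_f}{\mu^R}\ge\Phi(o)\phi(\bar f)-o(1)-O\Big(\sum_{j\le R}Z_j\mu^{-j}\Big).
\end{equation}

Round \(j\) makes \(O(\mu^j)\) reveals, each of which collides with conditional probability \(O(\mu^j/n)\).
Two collisions in the first \(L/5\) rounds therefore have probability \(O(n^{-6/5})\).
A Chernoff bound gives \(Z_j\le O(\mu^{2j}/n)+\ln^2n\), except with superpolynomially small probability.
With high probability, every \(s\) thus satisfies
\begin{equation}\label{eq:collisions}
\sum_{j\le L/5}Z_j\le1,\qquad\sum_{L/5<j\le3L/4}Z_j\mu^{-j}=o(1).
\end{equation}

Choose a large constant \(j_0=j_0(X,\eta)\), and call \(s\) \emph{exceptional} if a collision occurs by round \(j_0\).
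The expected number of exceptional vertices is bounded, so with high probability there are at most \(\sqrt L\).
For every other \(s\), Eqs.~\eqref{eq:growth} and~\eqref{eq:collisions} give
\begin{equation}\label{eq:full}
n_f\ge(1-\eta)\mu^R\Phi(o)\phi(\bar f).
\end{equation}
For exceptional \(s\) we still have \(n_f=\Omega(\mu^R)\).
Indeed, every component of \(H\) has more edges than vertices, so some half-edge remains unmatched after round \(j_0\).
No further collision occurs by round \(L/5\), and the same count applies to the continuations of that half-edge.

Now explore from two vertices to radius \(\lfloor(D-1)/2\rfloor\).
If the balls are disjoint, each has \(\Omega(n^{(1+\eta)/2})\) open half-edges of every type.
The probability that no edge joins the balls is then \(\exp[-\Omega(n^\eta)]\).
A union bound proves that the diameter is at most \(D\).

\subsection{Exchangeability of the boundary}
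Take \(R=\lfloor3L/4\rfloor\) and condition on the exploration from \(s\).
Consider a target \(t\) over \(o'\) with \(R<d(s,t)\le D\).
For an open half-edge \(g\), let \(\tau_g(t)\) count the paths of length \(d(s,t)-R\) that start with \(g\) and end at \(t\).
Summing over these targets, define
\begin{equation}
\psi(g)=\sum_t\frac{\tau_g(t)}{\sum_{g'}\tau_{g'}(t)}.
\end{equation}
Let \(\Psi_f\) be the sum of \(\psi\) over open half-edges of type \(f\).
Then \(\sum_f\Psi_f\le n\), and \(\psi(g)\le\psi_{\max}=O(\mu^{D-R})\).

The paths counted by \(\tau_g\) never return to the explored ball.
Permuting the partners of the open half-edges of one type therefore permutes their values of \(\psi\).
It also preserves the conditional law of \(H\).
Hence, on any set \(J\) of open half-edges of type \(f\) determined by the exploration, the values of \(\psi\) form a sample without replacement.
Such a sample obeys the Chernoff bounds for sampling with replacement~\cite[Theorem~4]{hoeffding}.
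Thus
\begin{equation}\label{eq:sample}
\sum_{g\in J}\psi(g)\le(1+\eta)|J|\frac{\Psi_f}{n_f}+\psi_{\max}\ln^2n,
\end{equation}
except with probability \(\exp[-\Omega(\ln^2n)]\).

Let \(v\) be at distance \(i\) from \(s\), with \(1\le i\le D/2\).
Let \(c(g)\) count the paths of length \(R-i\) from \(v\) to the vertex carrying \(g\).
These are shortest paths, and they are determined by the exploration.
With high probability, Eq.~\eqref{eq:sample} holds for all \(s\), \(v\), \(o'\), and \(f\), and for all level sets \(\{g\text{ of type }f:c(g)\ge k\}\) with \(k\le n\).

Note that \(R-i>L/5\).
By Eq.~\eqref{eq:collisions}, two vertices at distance at most \(L/5\) are joined by at most two shortest paths.
Hence \(c(g)=O(\mu^{R-i-L/5})\), which also bounds the number of nonempty level sets.

\subsection{Summing the load}
Let \(s\) be nonexceptional, and let \(\alpha\) be a shortest path from \(s\) to \(v\) whose last edge has type \(e\).
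Sum, over all \(t\) in the fiber of \(o'\), the fraction of shortest paths from \(s\) to \(t\) that begin with \(\alpha\).
Call this sum \(F(\alpha)\).

Targets inside the ball contribute \(O(\mu^{R-i})\).
Any other target has at least \(\sum_g\tau_g(t)\) shortest paths, of which \(\sum_gc(g)\tau_g(t)\) begin with \(\alpha\).
These targets contribute at most \(\sum_gc(g)\psi(g)\).
The sum of \(c(g)\) over type \(f\) is at most \((Q^{R+1-i})_{ef}\).
Summing Eq.~\eqref{eq:sample} over the level sets, and using Eqs.~\eqref{eq:perron} and~\eqref{eq:full}, gives
\begin{equation}\label{eq:share}
F(\alpha)\le(1+O(\eta))\,n\mu^{1-i}\frac{\phi(e)}{\Phi(o)}.
\end{equation}
Here we absorbed the errors \(O(\mu^{R-i})\) and \(O(\mu^{D-i-L/5}\ln^2n)\), both of which are \(o(n\mu^{-i})\).

A walk in \(X\) ending at \(w\) has exactly one lift ending at \(v\).
So the number of possible paths \(\alpha\) with length \(i\), last type \(e\), and source over \(o\) is at most \((1+\varepsilon_i)\mu^{i-1}\Phi(o)\phi(\bar e)\), where \(\varepsilon_i\to0\).
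Multiply by Eq.~\eqref{eq:share}, and sum over \(e\) entering \(w\) and over \(i\le D/2\).
The result is at most \((1+O(\eta))\pi(w)nL/2\).
Exceptional sources and the source \(v\) add at most \((\sqrt L+1)n\).

Every vertex of a shortest path is within \(D/2\) of one of its ends.
Adding the same estimate with \(o\) and \(o'\) exchanged, and dividing by \(n^2\), proves Lemma~1.

\subsection{Base graphs with a spare port}
\textbf{Lemma 2.}
\emph{For \(d\ge3\) and \(\delta>0\) there is a graph \(X_d\) on \(m\ge\delta^{-2}\) vertices, obtained by deleting one edge from a \(d\)-regular, \(d\)-edge-colorable graph, with the following properties. Its matrix \(Q\) is primitive, \(d-1-\delta\le\mu\le d-1\), and \(\pi(w)\le(1+\delta)/m\) for all \(w\).}

To prove this, take a random \(d\)-regular graph on a large even number \(m\) of vertices.
With high probability it is \(d\)-edge-colorable~\cite{robinson}, and its nontrivial adjacency eigenvalues satisfy \(|\gamma|\le2\sqrt{d-1}+0.1<d\)~\cite{friedman}.
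With probability bounded away from zero it contains a triangle and a 4-cycle~\cite{wormald}.
Fix such a graph \(X_0\), and delete an edge outside these two cycles.

The deleted edge lay on a two-colored cycle, so the resulting graph \(X_d\) is connected.
It has minimum degree at least two and is not a cycle, so \(Q\) is irreducible~\cite{kotani}.
The two short cycles make \(Q\) aperiodic.
In a graph of minimum degree at least two, \(\mu\) is at least the mean degree minus one~\cite{ahl}.
Hence \(\mu\ge d-1-2/m\).

Let \(P\) be the transition matrix of the nonbacktracking walk on \(X_0\).
By Ref.~\cite[Proposition~3.1]{lubetzky}, \((d-1)P\) is unitarily similar to a block-diagonal matrix.
Its blocks are \(d-1\), entries \(\pm1\), and triangular \(2\times2\) blocks whose diagonal entries solve \(\theta^2-\gamma\theta+d-1=0\).
These roots are bounded away from \(d-1\) in modulus.
Thus, for some \(t=O(\ln m)\), every entry of \(P^t\) is at most \((1+1/m)/(dm)\).

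Extend \(\phi\) by zero to the deleted edge, and let \(\bar\phi\) be its mean over the \(dm\) directed edges.
Iterating \(\mu\phi\le(d-1)P\phi\) for \(t\) steps gives \(\phi\le(1+\xi)\bar\phi\), with \(\xi=O(\ln m/m)\).
Summing
\begin{equation}
[(1+\xi)\bar\phi-\phi(e)]\,[(1+\xi)\bar\phi-\phi(\bar e)]\ge0
\end{equation}
over \(e\) gives \(1\ge dm(1-\xi^2)\bar\phi^2\).
Therefore
\begin{equation}
\pi(w)\le d(1+\xi)^2\bar\phi^2\le\frac{1+\xi}{(1-\xi)m},
\end{equation}
and taking \(m\) large proves Lemma~2.

\section{Matching architectures}\label{app:upper}
Fix a small \(\delta>0\).
Let \(H(d,n)\) be an \(n\)-lift of \(X_d\) that satisfies Lemma~1 with \(\eta=\delta\).
Its \(n\) vertices over one end of the deleted edge are its \emph{ports}.
It inherits a \(d\)-edge-coloring in which the same color is missing at every port.
Write \(\ex(F)=|E(F)|-|V(F)|\), so that
\begin{equation}
\ex(H(d,n))=n\left[\tfrac12(d-2)m-1\right].
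\end{equation}

Every vertex below is a module, so \(W=N+\ex(G)\).
We prove \(x\le x_*+O(\delta)\) and \(y\le y_*+O(\delta)\), with constants depending only on \(p\).
Letting \(\delta\to0\) sufficiently slowly and applying Theorem~1 then gives \((x,y)\to(x_*,y_*)\).

\subsection{Corners}
Take \(H(d,n)\) with \(n=\lfloor2(1-\delta)r/[(d-2)m]\rfloor\).
For \(r\le(d-2)N/2\), at least \(\delta N\) modules remain.
Share them evenly among \(n\) balanced \((p-1)\)-ary trees, and link the root of one tree to each port.
Then \(W\le N+r\), and the edge coloring extends to the trees with \(p\) colors.

Each tree has at least \(\lfloor1/\delta\rfloor\) modules, so the tree sizes agree within a factor \(1+O(\delta)\).
Averaging Lemma~1 over pairs of fibers bounds the load in \(H\) by
\begin{equation}
(1+O(\delta))\frac L{mn}=(1+O(\delta))\frac{(d-2)\lambda}{2r\ln(d-1)}.
\end{equation}
A tree vertex has load \(O(1/n)\), which is of lower order.
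The diameter is at most \((1+\delta)L+2\log_{p-1}(N/n)+O(1)\).
This proves the last statement of Theorem~2.

\subsection{Switches}
A \emph{switch} is a connected graph with designated \emph{terminals} of degree one.
Let \(b(F)\) be its largest vertex load when two independent uniform terminals are joined by a uniformly random shortest path.
A \emph{fan} with \(k\) leaves is a tree of maximum degree at most three, with \(O(k)\) edges and a root of degree one, whose \(k\) leaves all lie at the same depth \(O(1+\ln k)\).
It can be cut from a complete binary tree with a pendant root.

\emph{Mixer.}
To form \(\mathcal M(d,n,k)\), take \(k\) copies of \(H(d,n)\).
For each port, identify its \(k\) copies with the leaves of a new fan, whose root is a terminal.
Collapsing the copies, and collapsing each fan to a path, maps the mixer onto \(H\) with pendant paths.
It follows that a random shortest path between distinct terminals uses one uniformly chosen copy and is a uniformly random shortest path there.
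Lemmas~1 and~2 give
\begin{align}
b(\mathcal M)&\le\max\left\{(1+O(\delta))\frac L{kmn},\ \frac2n\right\},\label{eq:mixload}\\
\ex(\mathcal M)&\le\tfrac12kmn(d-2).\label{eq:mixex}
\end{align}

\emph{Crossbar.}
For \(A\ge M\), the crossbar has terminals \((i,a)\), with \emph{cell} index \(1\le i\le M\) and \(1\le a\le A\).
Each terminal is the root of a fan with \(M\) leaves.
For each ordered pair \((i,j)\), add a \emph{column} fan with \(A\) leaves, belonging to cell \(i\).
Link leaf \(j\) of terminal \((i,a)\) to leaf \(a\) of column \((i,j)\).
For \(i\ne j\), join the roots of columns \((i,j)\) and \((j,i)\) by a \emph{trunk}.
The crossbar has \(O(M^2A)\) edges and diameter \(O(\ln A)\).

Assign heights that increase from the terminals to the column roots.
Every edge other than a trunk changes the height by one.
The unique shortest path from a terminal in cell \(i\) to one in cell \(j\ne i\) therefore ascends, crosses their trunk, and descends.
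A shortest path within one cell uses no trunk.
By the collapsing argument above, it uses one uniformly chosen column.
A terminal fan has load at most \(2/(MA)\), so
\begin{equation}\label{eq:crossload}
b\le2/M^2+1/M^3.
\end{equation}

\subsection{Switches in series}
The following product is modeled on the cube-connected cycles~\cite{preparata}.
Let \(F_1,\dots,F_4\) be switches with \(T_1,\dots,T_4\) terminals, and put \(T=\prod_jT_j\).
For each tuple \(\tau=(\tau_1,\dots,\tau_4)\) of terminals, create a \emph{junction}, a path \(\tau^0\tau^1\cdots\tau^4\).
For each \(j\) and each value of the other three coordinates, add a copy of \(F_j\) and identify its terminals with the corresponding vertices \(\tau^j\).
The result is the \emph{core}.
Its excess is
\begin{equation}\label{eq:prodex}
3T+\sum_j(T/T_j)\ex(F_j).
\end{equation}

\textbf{Lemma 3.}
\emph{Join \(\tau^0\) to \(\tau'^0\) by a uniformly random shortest path, where \(\tau\) and \(\tau'\) are independent and uniform. A nonterminal vertex of a copy of \(F_j\) has load at most \(b(F_j)T_j/T\). A junction vertex has load at most \(5/T\).}

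A path from \(\tau^0\) to \(\tau'^0\) consists of junction steps and terminal-to-terminal crossings of switches.
A crossing of \(F_j\) can start at position \(j\) of any junction, and it changes only coordinate \(j\).
The crossings of \(F_j\) concatenate to a walk in \(F_j\) from \(\tau_j\) to \(\tau'_j\).
Since terminals have degree one, this walk can be shortest only if there is one crossing when \(\tau_j\ne\tau'_j\), and none otherwise.

A shortest path is therefore specified by independent choices of a shortest path in each \(F_j\) and of a \emph{schedule}.
A schedule is a shortest closed walk on the positions \(0,\dots,4\), starting at \(0\), with one marked visit to each position whose coordinate must change.
The set of schedules depends only on which coordinates differ.
Condition on this set of coordinates and on the schedule.
The pairs \((\tau_j,\tau'_j)\) remain independent, and each single entry remains uniform.
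Hence the copy of \(F_j\) that is crossed is uniform and independent of the path taken in it.
Each of the at most five junctions visited is also uniform.
This proves Lemma~3.

\subsection{Link count and distance}
Let \(r\le N^{1-\epsilon}\) and \(\delta<\epsilon\).
Write \((x_*,y_*)=\theta P_{d_3}+(1-\theta)P_{d_4}\) with \(0<\theta<1\), allowing \(d_3=d_4\).
Set
\begin{equation}
\begin{gathered}
B_*=\frac{y_*\lambda}{2r},\quad\rho=\lambda^{1/10},\quad M=\lceil\lambda^{1/6}\rceil^3,\\
A=\lfloor\rho M/2\rfloor,\quad n_2=\lceil\lambda\rceil^3,\quad n_3=\lfloor r^\theta\rfloor.
\end{gathered}
\end{equation}
Choose the integer \(n_4=r^{1-\theta-o(1)}\) so that
\begin{equation}
T=MAn_2n_3n_4=(1+o(1))\rho/B_*.
\end{equation}
Take \(F_1\) to be the crossbar and \(F_2=\mathcal M(3,n_2,1)\).
For \(j=3,4\), take \(F_j=\mathcal M(d_j,n_j,k_j)\) with \(k_j=\lceil L_j/(m_j\rho)\rceil\).
Here \(m_j\), \(\mu_j\), and \(L_j\) refer to \(H_j=H(d_j,n_j)\).
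These choices give
\begin{equation}\label{eq:Ls}
\begin{aligned}
L_3+L_4&=(x_*+O(\delta))\lambda,\\
\sum_{j=3,4}(d_j-2)L_j&=(y_*+O(\delta))\lambda.
\end{aligned}
\end{equation}

The core has \(O(r)\) vertices and edges.
Share the remaining modules among \(T\) balanced \((p-1)\)-ary trees of size \((1+o(1))N/T\), and link one root to each \(\tau^0\).

The junctions and the copies of \(F_1\) and \(F_2\) contribute \(O(MT)=o(r)\) to Eq.~\eqref{eq:prodex}.
By Eqs.~\eqref{eq:mixex} and~\eqref{eq:Ls}, the other copies contribute at most
\begin{equation}
(1+o(1))\sum_{j=3,4}\frac{(d_j-2)L_j}{2B_*}=(1+O(\delta))r.
\end{equation}
Running the construction with \(r\) reduced by a factor \(1-O(\delta)\) restores \(W\le N+r\).
This changes the bounds on \(x\) and \(y\) by \(O(\delta)\).

The core has diameter at most \((1+\delta)(L_3+L_4)+O(\ln\lambda)\).
Each tree has depth \(\log_{p-1}(N/r)+O(\ln\lambda)\).
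Hence \(x\le x_*+O(\delta)\).

\subsection{Routing concentration}
A tree vertex has load \(O(1/T)=o(B_*)\).
For core vertices, consider first the traffic between tree modules.
Each pair of junctions receives a fraction at most \((1+o(1))/T^2\) of it, so Lemma~3 applies.
By Eqs.~\eqref{eq:mixload} and~\eqref{eq:crossload}, the load in the copies of \(F_1\), \(F_3\), and \(F_4\) is at most
\begin{equation}
(1+O(\delta))\rho/T=(1+O(\delta))B_*.
\end{equation}
In the junctions and the copies of \(F_2\), it is \(O(\ln\lambda/T)=o(B_*)\).

It remains to bound the traffic that starts or ends in the core.
For \(j=3,4\), project the core onto \(H_j\).
A vertex in a copy of \(H_j\) within \(F_j\) maps to its counterpart.
Every other core vertex has a well-defined coordinate \(\tau_j\) and maps to that port.
Let \(D_j\) denote distance between projections.
Each edge moves at most one projection, by one step, and each core vertex is within \(O(\ln\lambda)\) of a junction.
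Thus, for core vertices,
\begin{equation}
D_3+D_4\le d_G\le D_3+D_4+O(\ln\lambda).
\end{equation}

Suppose \(v\) lies on a shortest path between core vertices \(z\) and \(z'\).
These bounds and the triangle inequality give, for both \(j\),
\begin{equation}
D_j(z,v)+D_j(v,z')\le(1+\delta)L_j+O(\ln\lambda).
\end{equation}
A ball of radius \(i\) in \(H_j\) has \(O(\mu_j^i)\) vertices, and at most \(\lambda^{O(1)}\) core vertices share both projections.
There are therefore at most \(r^{1+\delta}\lambda^{O(1)}\) such pairs \((z,z')\).
Each represents \(O(N/T)\) module pairs with an end in the core.
Their total load on \(v\) is at most \(r^\delta\lambda^{O(1)}/N\).
This is \(o(B_*)\), because \(r^{1+\delta}\le N^{1-\epsilon^2}\).
Hence \(y\le y_*+O(\delta)\).

\subsection{Link-conflict scheduling}
Remove the edges of all lifts, the trunks, and the leaf-to-leaf links of the crossbars.
What remains is a forest of maximum degree at most \(p\).
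Color it with \(p\) colors, using the same pattern on every junction and its attached fans.

The removed crossbar edges form a matching between vertices that have degree one in the forest, so each has a free color.
The fan edges entering any one copy of a lift all have the same color.
Rename the colors of that copy so that this is the color missing at its ports.
The result is a proper edge coloring, so \(C\le p\).

\subsection{Cable length}
Divide the cube into \(M\) congruent coarse cells, and each of these into \(n_2\) congruent fine cells.
Every fine cell holds \((1+o(1))N/(Mn_2)\) sites, far more than the whole core needs.
Place a junction with \(\tau_1=(i,a)\) and \(\tau_2=c\) in fine cell \(c\) of coarse cell \(i\).
Place each copy of \(F_3\) or \(F_4\) in the fine cell of its terminals, and each copy of \(F_2\) in the coarse cell of its terminals.
For a crossbar with second coordinate \(c\), place the fans of cell \(i\) in fine cell \(c\) of coarse cell \(i\).

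There are at most \(MT/(2A)=(1+o(1))/B_*\) trunks.
They are spread equally over the pairs of coarse cells, so their mean length is \((c_3+o(1))N^{1/3}\).
The copies of \(F_2\) have \(O(\lambda^{1/10}/B_*)\) links, each of length \(O(\lambda^{-1/6}N^{1/3})\).
The other \(O(\lambda/B_*)\) links of the core, and the links to the tree roots, have length \(O(\lambda^{-7/6}N^{1/3})\).
Together, all these links use \((c_3+o(1))N^{1/3}/B_*\) of cable.

To lay out the trees, fill each fine cell, of volume \(V\), with a Hilbert curve.
This curve maps a parameter interval of length \(t\) to a set of diameter \(O((Vt)^{1/3})\)~\cite{sagan}.
Order the unused sites along it, and cut them into nearly equal consecutive blocks, one for each junction in the cell.
In each block, make the first site the root, split the rest into \(p-1\) nearly equal consecutive blocks, and recurse.
This produces balanced trees of the required sizes.

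If there are \(q\) blocks at some depth, their parameter intervals do not overlap.
By concavity, the links from their roots to their children have total length \(O(V^{1/3}q^{2/3})\).
The upper bound on \(q\) grows geometrically with depth and ends at \(O(V)\), so the cell uses \(O(V)\) of cable.
The trees use \(O(N)\) in total, with a constant independent of \(\delta\).
Since \(\Bt\le(1+O(\delta))B_*\), Eq.~\eqref{eq:cableupper} follows.
This completes the proof of Theorem~2.

\section{81-module construction}\label{app:small}
The core has 54 links and the leaves add 54, giving \(W=108\).
From any core module, the numbers of core modules at distances \(1,2,3,4\) are \(4,8,12,2\).
These distances sum to 64, and \(\ell^{\max}=6\).
Over the 6480 ordered pairs of modules, the total distance is
\begin{equation}
9\cdot27\cdot64+2\cdot54\cdot80=24192,
\end{equation}
so \(\bar\ell=56/15\).
The \(24192-6480\) interior visits are shared equally by the 27 core modules, giving \(\Bt=656/6480\).
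By Vizing's theorem the 4-regular core is 6-edge-colorable.
The two colors unused at each core module serve its leaves, so \(C=6\).

The hierarchical design of Ref.~\cite{zhu} is bipartite with maximum degree 8, so \(C=8\).
Over ordered pairs, the center of a \(3\times3\) grid has betweenness \(64/3\).
The central gateway, which is the busiest vertex, therefore has
\begin{equation}
\Bt=\frac{81\cdot\frac{64}3+2\cdot8\cdot72+\frac{64}3}{6480}\approx0.448.
\end{equation}
The three terms count traffic between other tiles, traffic entering or leaving the central tile, and traffic within that tile.

\end{document}
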